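\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\title{The optimal constant in a sum-product estimate for real and complex numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balog and Roche-Newton proved that a finite set $A$ of positive reals determines at least $2|A|^2-1$ ratios of sums. We raise the leading constant to its optimal value, by showing that
$$\left|\left\{\frac{a+b}{c+d}:a,b,c,d\in A\right\}\right|\geq\left(\frac{24}{\pi^2}-o(1)\right)|A|^2.$$
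Thus $\{1,\dots,n\}$ is asymptotically extremal. We then show that for sets of complex numbers the optimal constant is $12/\pi^2$, both for ratios of sums and for ratios of differences.
\end{abstract}

\section{Introduction}

For finite sets $A,B\subset\C$, write
$$A\pm B:=\{a\pm b:a\in A,b\in B\},\qquad \frac AB:=\left\{\frac ab:a\in A,\ b\in B\setminus\{0\}\right\},$$
and let $kA$ be the $k$-fold sum set of $A$. A theme going back to Erd\H{o}s and Szemer\'edi \cite{ES} is that a set built from $A$ using both addition and multiplication must be much larger than $A$. Adapting an argument of Solymosi \cite{Sol}, Balog and Roche-Newton \cite{BRN} proved that
\begin{equation}\label{old}
\left|\frac{A+A}{A+A}\right|\geq 2|A|^2-1
\end{equation}
when $A$ consists of positive reals. For complex sets they obtained $c|A|^2$, with a small constant $c>0$. They observed that \eqref{old} is an equality for $A=\{1,2,3\}$, whereas a long interval of integers gives about $\frac{24}{\pi^2}|A|^2\approx2.43|A|^2$ ratios.

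Later work improved \eqref{old} when $A/A$ is small. Following Roche-Newton \cite{RN}, Lund \cite{Lund} showed that
$$\left|\frac{A+A}{A+A}\right|\gg\frac{|A|^{9/4}}{|A/A|^{1/8}\log|A|}.$$
To our knowledge, the constant $2$ has not been improved for general sets. We close the gap between $2$ and $24/\pi^2$, by proving that
\begin{equation}\label{new1}
\left|\frac{A+A}{A+A}\right|\geq\left(\frac{24}{\pi^2}-o(1)\right)|A|^2
\end{equation}
for every finite set $A$ of positive reals. Our second result is that, for every finite $A\subset\C$,
\begin{equation}\label{new2}
\left|\frac{A+A}{A+A}\right|,\ \left|\frac{A-A}{A-A}\right|\geq\left(\frac{12}{\pi^2}-o(1)\right)|A|^2.
\end{equation}
For differences, \eqref{new2} improves the constant $1$ which Ungar's theorem on directions \cite{Ungar} gives for real sets. The terms $o(1)$ depend only on $|A|$, and we do not obtain a rate for them.

Since coprime pairs of integers have density $6/\pi^2$, the set $\{1,\dots,n\}$ shows that \eqref{new1} is optimal. An arithmetic progression which is symmetric about $0$ does the same for \eqref{new2}.

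The proof has three parts.
\begin{enumerate}
\item We show that a set with $O(|A|^2)$ ratios is additively structured, and that almost all coincidences among its ratios come from one number field. This uses the product formula together with positive definite kernels at every place. That idea is related to Gallagher's larger sieve \cite{Gal}, and we take it from recent work on distances \cite{OAI} and dot products \cite{Lu}.
\item We pass to a locally compact limit, in the spirit of Hrushovski \cite{Hru}, and symmetrise one place at a time. Krachun and Petrov \cite{KP} used symmetrisation in a similar way for sums of dilates.
\item A random lattice turns the symmetrised problem into one about horoballs. We solve it simplex by simplex, as in the covering bound of Coxeter, Few and Rogers \cite{CFR}.
\end{enumerate}
Section 2 treats positive reals and Section 3 treats complex numbers. Both use two structural lemmas, which are proved in Section 4.

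Throughout, we work with sequences of sets indexed by $n\to\infty$. Implied constants may depend on the sequence, but not on $n$. The symbol $\pm$ between sets or variables stands for one fixed sign.

\section{The Real Setting}

\begin{theorem}\label{real}
Every finite set $A$ of positive reals satisfies
$$\left|\frac{A+A}{A+A}\right|\geq\left(\frac{24}{\pi^2}-o(1)\right)|A|^2.$$
\end{theorem}

We begin by stating the structural lemmas. A \emph{long progression} is a set
$$X=\{n_1x_1+\dots+n_dx_d:n_i\in\Z,\ |n_i|\leq N_i\}\subset\C$$
such that $d\geq1$ is fixed, every $N_i\to\infty$, $|X|\asymp n$, and for each fixed $t$ the sums with $|n_i|\leq tN_i$ are distinct once $n$ is large. The first lemma is a weak form of a conjecture of Roche-Newton and Zhelezov \cite{RNZ}.

\begin{lemma}\label{cover}
Suppose that $A\subset\C$, $|A|=n$ and $\left|\frac{A\pm A}{A\pm A}\right|\ll n^2$. Fix $0<\epsilon<1$. Along a subsequence, all but $\epsilon n$ elements of $A$ lie in $O(1)$ translates of a long progression. If $A$ is real, the progression can be taken to be real.
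\end{lemma}

\begin{lemma}\label{rigid}
Let $B$ lie in $O(1)$ translates of a long progression $X$, and fix $\epsilon>0$. There is $\theta>0$ such that, for large $n$, some $Z\subset(B\setminus\{0\})^2$ with $|Z|\geq|B|^2-\epsilon n^2$ has the following property: if $z$ and $qz$ belong to $Z$, then $|6X\cap q^{-1}(6X)|\geq\theta n$.
\end{lemma}

The constant in Theorem \ref{real} comes from the next lemma, which is a converse to Minkowski's theorem. The primitive vectors of a random unimodular lattice give equality.

\begin{lemma}\label{plane}
Let $V=-V$ be a random subset of $\R^2\setminus\{0\}$ whose law is $SL_2(\R)$-invariant. Suppose that $V$ has finitely many points in each bounded set, has at most one pair $\{z,-z\}$ on each line through $0$, and meets every open convex set which is symmetric about $0$ and has area greater than $4$. Then the expected number of pairs of $V$ in the centred open disc of area $4$ is at least $12/\pi^2$.
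\end{lemma}

\begin{proof}
Identify $\Hy^2$ with the positive definite quadratic forms $\tau$ of determinant $1$, and its boundary with the lines through $0$. Each pair of $V$ defines a horoball $\{\tau:\tau(z)<4/\pi\}$. We must bound the expected number of horoballs containing a given point.

Call a centred ellipse \emph{empty} if its interior misses $V$. An empty ellipse through at least three pairs of $V$ determines an ideal polygon, and these polygons tile $\Hy^2$ up to a null set. This is the construction of Epstein and Penner \cite{EP}: the polygons are the radial projections of faces of the closed convex hull of
$$\{zz^T+Y:z\in V,\ Y\text{ positive semidefinite}\}.$$
Indeed, every positive definite ray meets the boundary of this hull. A supporting plane there gives a positive semidefinite form which is at least $1$ on $V$, and the form is definite because no centred strip misses $V$. Cut each polygon into ideal triangles, uniformly at random.

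Let $T$ be a triangle with vertices $z_1,z_2,z_3$. Put $\lambda_1=|\det(z_2,z_3)|$, and so on cyclically, and define
$$S(T):=\frac{\lambda_1^2+\lambda_2^2+\lambda_3^2}{\lambda_1\lambda_2\lambda_3}.$$
The two sides at $z_1$ cut a sector out of the horoball of $z_1$. Taking $z_1=(1,0)$ in the upper half-plane model, we see that its area is $\frac4\pi\frac{\lambda_1}{\lambda_2\lambda_3}$. So the three sectors of $T$ have total area $\frac4\pi S(T)$, while $T$ has area $\pi$. Different sectors of one horoball do not overlap.

We will divide the triangles equivariantly into groups of one or two, so that the mean of $S$ on each group is at least $3$. This suffices by the mass transport principle \cite{BS}, which says that a diagonally invariant measure on $\Hy^2\times\Hy^2$ has equal marginals. Namely, for each group take the product of the uniform probability measure on its triangles with the sum of the area measures on its sectors, then sum and take expectations. The first marginal has density at least $12/\pi^2$. The density of the second is at most the expected number of horoballs at a point.

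An element of $SL_2(\R)$ makes the ellipse of $T$ a circle of radius $r$, with $r^2\leq4/\pi$. Then $\lambda_i=r^2\sin\gamma_i$, where $\gamma_1+\gamma_2+\gamma_3=\pi$. The cosine rule gives
\begin{equation}\label{cosine}
S(T)\geq\frac{4-2\cos\gamma_i}{\lambda_i}\qquad(i=1,2,3).
\end{equation}
Suppose that $S(T)<3$. Then $2/3<\lambda_i<4/3$ for each $i$.

Apply another element of $SL_2(\R)$, so that the three lines $\R z_i$ meet at angles $\pi/3$, and let $d_i=|z_i|$. Then $d_i/d_j=\lambda_j/\lambda_i\in(1/2,2)$, so we can write $(d_1,d_2,d_3)=(y+w,w+x,x+y)$ with $x,y,w>0$. The hexagon
$$H:=\{z:|\langle z,z_i\rangle|<d_i^2\text{ for }i=1,2,3\}$$
has area $\frac2{\sqrt3}\big(2\sum_{i<j}d_id_j-\sum d_i^2\big)$, and $S(T)=\frac2{\sqrt3}\sum d_i^{-2}$. Hence
$$S(T)\,|H|=\frac{16}3(xy+yw+wx)\left(\frac1{(x+y)^2}+\frac1{(y+w)^2}+\frac1{(w+x)^2}\right)\geq12.$$
The last step is a well-known inequality of Ji Chen. After clearing denominators it reads
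$$\sum_{\rm sym}(4x^5y-x^4y^2-3x^3y^3)+xyw\sum_{\rm sym}(x^3-2x^2y+xyw)\geq0,$$
which follows from the inequalities of Muirhead and Schur. Thus $|H|>4$, and $H$ contains a point of $V$.

Let $z,z'$ be consecutive among the six vectors $z_i,-z_i$, and put $t=|z'|/|z|\in(1/2,2)$. The corner of $H$ between them is $az+bz'$, with $a=(4-2t)/3>0$ and $b=(4-2/t)/3>0$, and
$$a^2+b^2=\tfrac49\left((t+1/t-2)^2+2\right)<1.$$
By convexity, for some consecutive $z,z'$ the set $V$ contains a point $az+bz'$ with $a,b>0$ and $a^2+b^2<1$.

The centred ellipses through $z,z'$ have equations $a^2+b^2+2cab=1$. Start from the ellipse of $T$ and decrease $c$, if necessary, until the ellipse passes through a point of $V$ with $a,b>0$. By the last paragraph, this happens at some $c>0$. The resulting ellipse is empty, and belongs to the triangle $T'$ on the other side of the edge $zz'$. So the third vertex $a'z+b'z'$ of $T'$ has $a',b'>0$ and $a'^2+b'^2<1$.

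The determinants of $T'$ are $\lambda,a'\lambda,b'\lambda$, where $\lambda=|\det(z,z')|=r^2\sin\gamma$ belongs to the common edge. Since $\lambda$ is strictly the largest of them, $T'$ determines $T$. Moreover
$$S(T')=\frac{1+a'^2+b'^2}{a'b'\lambda}>\frac4\lambda>3,$$
and by \eqref{cosine},
$$S(T)+S(T')>\frac\pi4\cdot\frac{8-2\cos\gamma}{\sin\gamma}\geq\frac{\pi\sqrt{15}}2>6.$$
We group each such $T$ with its $T'$, and leave the other triangles single.
\end{proof}

Next we deduce a continuous version of Theorem \ref{real}. Let $K$ be a number field with adele ring $\Ad_K$, and let $G=\Ad_K^N$ with $N\geq2$. Let $\Gamma$ be either $K^*$ or the subgroup of elements which are positive in a given real embedding. By the product formula, $\Gamma$ preserves Haar measure on $G$.

For a place $v$, write $G=K_v^N\times G^v$. Since $N\geq2$, almost every element of $G^v$ has all its components non-zero, and all but finitely many of norm $1$. The group $\Gamma$ acts freely on these elements. By the product formula, they form a countable union of Borel sets, each of which meets only finitely many of its $\Gamma$-translates. Hence $\Gamma$ has a Borel fundamental domain in $G^v$, and so in $G$, up to null sets. For $g\geq0$ define
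$$\nu(g):=\int_{G/\Gamma}\sup_{q\in\Gamma}g(qx)\,dx=\sup_{\mathcal F}\int_{\mathcal F}g,$$
where $\mathcal F$ ranges over fundamental domains. We identify sets with their indicator functions.

\begin{lemma}\label{adelic}
Suppose that $K$ has a real place. Let $f,g\geq0$ be bounded Borel functions of compact support on $G$ such that
\begin{equation}\label{maxcond}
g(x\pm x')\geq\max\{f(x),f(x')\}
\end{equation}
for almost all $(x,x')$ with $f(x)f(x')>0$. Then
$$\nu(g)\geq\frac{12}{\pi^2}[K^*:\Gamma]\int f.$$
\end{lemma}

\begin{proof}
Normalise Haar measure so that $G/K^N$ has measure $1$. For an archimedean place $v$, let $g^*\subset G$ be the set whose fibre over $y\in G^v$ is the centred open Euclidean ball of volume $\int g(z,y)\,dz$. Centred balls are nested, so
\begin{equation}\label{symm}
\nu(g)\geq\int_{G^v/\Gamma}\ \sup_{q\in\Gamma}\int g(qz,qy)\,dz\,dy=\nu(g^*).
\end{equation}
We use the following case of the Borell--Brascamp--Lieb inequality \cite{BL}. If $f_1,f_2\geq0$ have positive integrals on $\R^e$, and $g_0(z+z')\geq\max\{f_1(z),f_2(z')\}$ for almost all $(z,z')$ with $f_1(z)f_2(z')>0$, then
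$$\left(\int g_0\right)^{1/e}\geq\left(\int f_1\right)^{1/e}+\left(\int f_2\right)^{1/e}.$$
Applied to the fibres, it shows that $x\pm x'\in g^*$ for almost all $x,x'\in f^*$. Hence the open set $O=\{1_{f^*}*1_{\pm f^*}>0\}$ lies in $g^*$ up to a null set.

Choose symmetric neighbourhoods of $0$, shrinking to $0$, along which almost every point of $f^*$ has density $1$. If $x,x'$ are such points, then $x\pm x'\in O$. Take a compact set of such points, and add to it a small compact open subgroup of the non-archimedean part of $G$. This gives a compact set $P$ with $|P|\geq\int f-\epsilon$ and $P\pm P\subset O$. It is therefore enough to show that
\begin{equation}\label{sets}
\nu(Q)\geq\frac{12}{\pi^2}[K^*:\Gamma]\,|P|
\end{equation}
whenever $P\pm P\subset Q$, and $P,Q$ are products of bounded Borel sets with $\prod_{v\notin\Sigma}\mathcal O_v^N$. Here $\Sigma$ is a finite set of places containing the archimedean ones.

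We symmetrise $P$ and $Q$ at each $v\in\Sigma$ in turn, ending with a real place $v_0$. At an archimedean place we use the operation above. It preserves $|P|$ and, by the Brunn--Minkowski inequality, the inclusion $P\pm P\subset Q$.

At a finite place, the centred balls in $K_v^N$ have volumes $b^j$, $j\in\Z$, for some $b>1$. Choose $\tau$ uniformly from $[1/b,1]$. Replace each fibre of volume $t>0$ by the ball of volume $b^j$, where $\tau b^j\leq t<\tau b^{j+1}$, and delete the null fibres. The expected volume of the new fibre is exactly $t$. The operation is monotone and commutes with $\Gamma$, so $\E|P^*|=|P|$ and, as in \eqref{symm}, $\E\nu(Q^*)\leq\nu(Q)$. The inclusion is preserved because the sum of two centred balls is the larger one.

Thus in proving \eqref{sets} we may assume that $P=-P$, that $Q=-Q$, and that the fibres at $v_0$ are centred open balls. As $Q=-Q$, we need only treat $\Gamma=K^*$. After dilating the coordinates at $v_0$, we may also assume that $|P|=1$.

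Write $G=\R^2\times Y$, where $\R^2$ consists of two coordinates at $v_0$. The fibres of $P$ and $Q$ over $y\in Y$ are discs, of radii $h(y)$ and $k(y)$ say. We have $k(y-y')\geq h(y)+h(y')$ whenever $h(y)h(y')>0$.

Let $\Lambda=\gamma K^N$, where $\gamma$ is distributed according to the invariant probability measure on $SL_N(\Ad_K)/SL_N(K)$. The mean value theorem of Siegel and Weil \cite{Weil} states that the expected number of non-zero points of $\Lambda$ in a Borel set equals the measure of that set. Apply it to a subset of $Q$ containing one point from each $K^*$-orbit that meets $Q$. We find that $\nu(Q)$ is the expected number of $K$-lines in $\Lambda$ which meet $Q\setminus\{0\}$.

Now consider the vectors
$$z/k(y),\qquad (z,y)\in\Lambda\setminus\{0\},\quad k(y)>0.$$
Almost surely none is zero, and each bounded set contains finitely many. Let $V$ consist of the shortest of them on each line through $0$. The law of $V$ is $SL_2(\R)$-invariant, and the expected number of pairs of $V$ in the open unit disc is at most $\nu(Q)$.

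Let $C$ be an open symmetric convex set of area greater than $\pi$. The set $\{(z,y):h(y)>0,\ z\in h(y)C\}$ has measure greater than $1$, so two of its points differ by a non-zero $(z,y)\in\Lambda$. Then $k(y)>0$ and $z\in k(y)C$, so $V$ meets $C$. After rescaling, Lemma \ref{plane} gives $\nu(Q)\geq12/\pi^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Suppose that there are sets $A$ of positive reals with $|A|=n\to\infty$ and at most $cn^2$ ratios of sums. We must show that $c\geq24/\pi^2$. Fix $\epsilon>0$. Lemma \ref{cover} gives $A'\subset A$, of size at least $(1-\epsilon)n$, inside $O(1)$ translates of a real long progression $X$. The set $B=A'+A'$ also lies in $O(1)$ translates of $X$. Let $Z$ and $\theta$ be given by Lemma \ref{rigid}.

Take an ultraproduct, keeping the same notation. We use the Loeb measure obtained from counting measure divided by $n$, or by $n^2$ for pairs. Let $L$ be the span of $X$ over the standard rationals, and put
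$$K:=\{q\in{}^*\R:qL\subset L\}.$$

We first check that \emph{if $z,qz\in Z$, then $q\in K$}. It suffices to show that $E=6X\cap q^{-1}(6X)$ spans $L$. Let $J$ be a standard integer exceeding $|8X|/(\theta n)$. Any $x\in X$ can be written as $Jx'+x''$, by dividing each coordinate by $J$ with remainder. For $y\in\{x',x''\}$, the sets $E+jy$ with $0\leq j\leq J$ lie in $8X$, so two of them meet. Hence $y$ is in the span of $E$, and so is $x$.

The map
$$\rho\Big(\sum n_ix_i\Big):=\Big(\operatorname{st}(n_i/N_i),\ (n_i\bmod m)_{m\in\mathbb N}\Big)_{i\leq d}\in(\R\times\widehat\Z)^d$$
is a well-defined homomorphism on $\bigcup_{t\in\mathbb N}tX$. It extends to a $\Q$-linear map $\rho:L\to\Ad_\Q^d$. Since every $N_i$ is infinite, $\rho$ carries Loeb measure to a Haar measure.

Let $q\in K$. By saturation, $qX\subset\frac1m(tX)$ for some standard $m,t$. Write $qx_i=\sum_ja_{ij}x_j$ accordingly, with $ma_{ij}\in{}^*\Z$. Coordinates in $2tX$ are unique, so induction on $k\leq N_i$ shows that the coordinates of $qkx_i$ in $\frac1m(tX)$ are $ka_{ij}$. In particular $N_ia_{ij}/N_j$ is bounded. Thus $(a_{ij})$ is conjugate to a bounded matrix, and its characteristic polynomial has standard rational coefficients. As $q$ is an eigenvalue, it is algebraic of degree at most $d$. It follows that the ring $K$ is a number field.

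These matrices define an $\Ad_\Q$-linear action of $K$ on $\Ad_\Q^d$, for which $\rho$ is $K$-linear. A generator of $K$ has the same rational characteristic polynomial at every place, and this must be a power of its minimal polynomial. So $\R^d$ and each $\Q_p^d$ are free of rank $d'=d/[K:\Q]$, over $K\otimes\R$ and $K\otimes\Q_p$ respectively. For almost all $p$ the lattice $\Z_p^d$ is stable under $\mathcal O_K$, and hence free over $\mathcal O_K\otimes\Z_p$. Therefore $\Ad_\Q^d\cong\Ad_K^{d'}$.

Extend $\rho$ to a $K$-linear map on ${}^*\R$, and apply it to pairs coordinatewise. The sets $A'\times A'$ and $B\times B$ lie in finitely many translates of $X\times X$. So the images of their Loeb measures in $G=\Ad_K^{2d'}$ have bounded densities $f$ and $g$ of compact support, and $\int f\geq(1-\epsilon)^2$.

Adding a fixed point of $A'\times A'$ maps $A'\times A'$ injectively into $B\times B$. Hence $g(\cdot+x')\geq f$ almost everywhere, for each $x'\in\rho(A'\times A')$. Translation is continuous in $L^1$, so the same holds for every $x'$ in the essential support of $f$. Exchanging the two summands, we obtain \eqref{maxcond}.

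Let $\Gamma$ be the group of positive elements of $K$, and let $\mathcal F$ be a fundamental domain. Two points of $Z$ with the same slope differ by a factor in $\Gamma$. So the points of $Z\cap\rho^{-1}(\mathcal F)$ have distinct slopes, and these slopes belong to $\frac{A+A}{A+A}$. Approximating this set from within by internal sets, we get $c\geq\int_{\mathcal F}g-\epsilon$. Lemma \ref{adelic} now yields
$$c+\epsilon\geq\nu(g)\geq\frac{24}{\pi^2}(1-\epsilon)^2,$$
and we let $\epsilon\to0$.
\end{proof}

\section{The Complex Case}

\begin{theorem}\label{complex}
For either choice of sign, every finite set $A\subset\C$ satisfies
$$\left|\frac{A\pm A}{A\pm A}\right|\geq\left(\frac{12}{\pi^2}-o(1)\right)|A|^2.$$
\end{theorem}

The new difficulty is that the field $K$ may have no real place. In that case we use the following substitute for Lemma \ref{plane}. Note that $5/4>12/\pi^2$.

\begin{lemma}\label{space}
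Let $V\subset\C^2\setminus\{0\}$ be a random union of circles $\{e^{it}z:t\in\R\}$ whose law is $SL_2(\C)$-invariant. Suppose that each bounded set meets finitely many of the circles, and each complex line through $0$ contains at most one. Suppose also that $V$ meets every centred open Hermitian ellipsoid with larger volume than the unit ball. Then the expected number of circles in the open unit ball is at least $5/4$.
\end{lemma}

\begin{proof}
We repeat the construction in Lemma \ref{plane}, using Hermitian forms and the horoballs $\{\tau:\tau(z)<1\}$. It divides $\Hy^3$ into ideal tetrahedra, each with its vertices on an empty ellipsoid. By mass transport, it suffices to show that the four sectors of a tetrahedron have at least $5/4$ times its volume.

We may assume that the vertices $z_1,\dots,z_4$ lie on a sphere of radius at most $1$. Put $\lambda_{ij}=|\det(z_i,z_j)|$. Then $\sum_{i<j}\lambda_{ij}^2=\det\sum z_iz_i^*\leq4$, so the numbers
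$$x=\lambda_{12}\lambda_{34},\qquad y=\lambda_{13}\lambda_{24},\qquad w=\lambda_{14}\lambda_{23}$$
satisfy $x+y+w\leq2$. The sector at $z_i$ meets the horosphere in a Euclidean triangle with sides $\lambda_{jk}/(\lambda_{ij}\lambda_{ik})$, and its volume is half the area of this triangle. These sides are $x,y,w$ divided by $p_i=\prod_{j\neq i}\lambda_{ij}$, and $\prod p_i=(xyw)^2$.

Let the triangle with sides $x,y,w$ have area $\Delta$, circumradius $R$ and angles $\alpha_1,\alpha_2,\alpha_3$. By the AM--GM inequality, the sectors have total volume
$$\frac\Delta2\sum p_i^{-2}\geq\frac{2\Delta}{xyw}=\frac1{2R}=\frac{\sum\sin\alpha_i}{x+y+w}\geq\frac12\sum\sin\alpha_i.$$
The tetrahedron has volume $\sum\mathcal L(\alpha_i)$, where $\mathcal L(\alpha)=-\int_0^\alpha\log(2\sin t)\,dt$; see \cite{Mil}. It remains to prove that
$$F:=\sum\left(\mathcal L(\alpha_i)-\tfrac25\sin\alpha_i\right)\leq0.$$

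This holds if an angle vanishes, since the volume is then zero. At an interior maximum, the function $\log(2\sin\alpha)+\frac25\cos\alpha$ takes the same value at all three angles. Its derivative has only one zero in $(0,\pi)$, so two of the angles are equal. For the angles $\alpha,\alpha,\pi-2\alpha$ we have
$$F=2\int_0^\alpha\psi(\cos t)\,dt,\qquad\psi(u):=\log(2u)-\tfrac25(2u-1)(u+1).$$
The function $\psi$ is concave, with $\psi(1/2)=0$, $\psi'(1/2)>0$ and $\psi(1)<0$. So $F$ is largest at $\alpha=0$ or at $\alpha=\pi/3$. The regular ideal tetrahedron has volume $1.0149\ldots$, which is less than $3\sqrt3/5=1.039\ldots$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
Lemma \ref{adelic}, with $\Gamma=K^*$, remains true when $K$ has no real place. In its proof we take $v_0$ to be complex, write $G=\C^2\times Y$, let $C$ range over Hermitian ellipsoids, and finish with Lemma \ref{space}.

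Now follow the proof of Theorem \ref{real}, with ${}^*\C$ in place of ${}^*\R$ and with $B=A'\pm A'$. Positivity was used only to ensure that the factors $q$ are positive. We take $\Gamma=K^*$ instead, and obtain $c+\epsilon\geq\frac{12}{\pi^2}(1-\epsilon)^2$.
\end{proof}

\section{Proofs of the Structural Lemmas}

We need the following consequence of the complex Szemer\'edi--Trotter theorem \cite{Toth}. If $Y\subset\C$, $|Y|\ll n$ and $k>0$, then
\begin{equation}\label{ST}
\#\{\text{pairs of distinct points of }Y^2\text{ whose line contains at least }k\text{ points of }Y^2\}\ll\frac{n^4}k.
\end{equation}

By the Nullstellensatz, a finitely generated $\Q$-subalgebra of $\C$ has a homomorphism to $\overline\Q$ which is injective on any given finite set. We may therefore move any finite configuration into a number field, preserving all relevant equalities and non-equalities. The field may depend on $n$, and none of our estimates involves its degree.

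Let $|\cdot|_v$ extend the usual absolute values of $\Q$. Write $\int\cdots dv$ for the sum over places, weighted by the local degree divided by the global degree. The places above a given place of $\Q$ then have total weight $1$, and $\int\log|x|_v\,dv=0$ for $x\neq0$. In particular, for distinct non-zero $s,\tilde s$,
\begin{equation}\label{PF}
\int\log^+\left|\frac s{s-\tilde s}\right|_vdv=\int\log^+\left|1-\frac{\tilde s}s\right|_vdv\leq\log2+\int\log^+\left|\frac{\tilde s}s\right|_vdv.
\end{equation}

Let $A_i,B_i$, for $1\leq i\leq4$, be sets of size $\asymp n$ in a number field. A \emph{solution} is a choice of eight variables $a_i\in A_i$, $b_i\in B_i$ such that the differences $s_i=a_i-b_i$ are non-zero and
$$\frac{s_3}{s_1}=\frac{s_4}{s_2}=:q.$$
We call $q$ the \emph{multiplier}. Let $\theta(q)n^3$ be the number of quadruples with $s_3=qs_1\neq0$, plus the number with $s_4=qs_2\neq0$. Such a quadruple is a pair of points on a line of slope $q$. The lines of this slope with fewer than $k$ points carry $O(kn^2)$ pairs. Taking $k$ to be a small multiple of $\theta n$ in \eqref{ST}, we get
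\begin{equation}\label{popular}
\#\{q:\theta(q)\geq\theta\}\ll\theta^{-2}\qquad(\theta>0).
\end{equation}

Let $m_{i,v}$ be the maximum of $|s_i|_v$ on $A_i\times B_i$, and put
$$\Delta_v(s_i):=\log(m_{i,v}/|s_i|_v),\qquad \ell_v(q):=\Delta_v(s_1)-\Delta_v(s_3).$$
Thus $\ell_v(q)-\log|q|_v$ depends only on $v$. For $u>0$, let $\beta(v,u)$ be the maximum over $i$ of the proportion of pairs in $A_i\times B_i$ with $s_i\neq0$ and $\Delta_v(s_i)\geq u$. Let $W_v(\eta)$ be the length of the interval $\{u>0:\beta(v,u)\geq\eta\}$.

The idea of the next lemma is as follows. For $|\ell_v(q)|$ to be large, two differences must be small at $v$, and this has probability about $\beta^2$. Two values of a single variable are close at $v$ with probability about $\beta$. The product formula balances these two effects, so small values of $\beta$ cannot contribute much.

\begin{lemma}\label{tail}
Let $M\to\infty$ through the integers, and let $\Pp$ be a probability measure on solutions with the following properties.
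\begin{enumerate}
\item[(i)] Each value of $(a_1,b_1,a_2,b_2)$ or $(a_3,b_3,a_4,b_4)$ has probability $O(n^{-4})$. Each value of a single variable has probability either $0$ or $\gg1/n$.
\item[(ii)] After discarding an event of probability $o(1)$, we always have $\theta(q)\leq2^{-M}$, and each value of any three of the points $(a_1,a_2)$, $(b_1,b_2)$, $(a_3,a_4)$, $(b_3,b_4)$ has probability at most $Mn^{-6}$.
\end{enumerate}
Fix a sufficiently small $\eta>0$, and put $T=1+\int W_v(\eta)\,dv$. Then there are an event $\G$ of probability $1-o(1)$ and a function $0\leq\omega\leq\beta$ such that
\begin{equation}\label{tail1}
\Pp\big(\G,\ |\ell_v(q)|\geq3u+6W_v(\eta)\big)\ll\omega(v,u)^2
\end{equation}
uniformly in $v$ and $u>0$, and
\begin{equation}\label{tail2}
\iint\omega(v,u)^{1.02}\,du\,dv\ll T.
\end{equation}
If every variable is uniformly distributed, then also $\omega\geq\beta/2-o(1)$ uniformly.
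\end{lemma}

\begin{proof}
Discard the event in (ii). Say that $q$ has \emph{index} $j$ if $2^{-j-1}<\theta(q)\leq2^{-j}$, so that $j\geq M$. Call such a $q$ \emph{isolated} in a set $U$ if, for some place $v$, at most $2^{j/5}$ elements $q'\in U$ of index $j$ satisfy
$$|\ell_v(q')|\geq|\ell_v(q)|/3.$$
Call $U$ \emph{sparse} if it can be ordered so that each $q$ is isolated in $\{q'\in U:q'\succeq q\}$. In that case we fix a suitable $v$ for each $q$, and call the corresponding elements $q'$ the \emph{partners} of $q$.

Greedily select disjoint sparse sets, each of probability at least $1/M$. The multipliers left over are called \emph{ordinary}, and every sparse set of ordinary multipliers has probability less than $1/M$. A \emph{class} consists either of the ordinary multipliers of one index, or of the multipliers of one index in one selected set. There are at most $j+1$ classes of index $j$. Give such a class, and its solutions, the \emph{scale} $2^{-\lceil0.95j\rceil}$ if it is ordinary, and $2^{-\lceil1.5j\rceil}$ otherwise.

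We now delete families of surviving solutions, for as long as one of the following is available:
\begin{enumerate}
\item[(a)] those with a given multiplier of index $j$, if their probability is less than $j^{-2}4^{-j}$;
\item[(b)] those in a given class of index $j$ with given values of three of $a_1,b_1,a_3,b_3$, or of three of $a_2,b_2,a_4,b_4$, if their probability is less than $j^{-3}n^{-3}$;
\item[(c)] for an integer $k\geq M/2$, those of scale at most $2^{-k}$ with a given value of one variable, if their probability is less than $k^{-2}n^{-1}$;
\item[(d)] those with a given ordinary multiplier, if it is isolated among the surviving ordinary multipliers;
\item[(e)] those with a given value of one variable, if less than $1/16$ of the original probability of this value survives.
\end{enumerate}
Rules (a)--(c) remove probability $O(1/M)$, where for (a) we use \eqref{popular}. The multipliers removed by (d) form a sparse set, in their order of removal, so they cost at most $1/M$. Each solution has eight variables, so (e) accounts for at most $8/15$ of the total loss. Hence the set $\G$ of survivors has probability $1-o(1)$.

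For $\delta\in\{1,\frac12,\frac14,\dots\}$, let $\G_\delta$ consist of the survivors of scale at most $\delta$. Define $\beta_\delta(v,u)$ in the same way as $\beta(v,u)$, but count a pair only if each of its two entries occurs as a value of the corresponding variable on $\G_\delta$. Let $\omega(v,u)$ be the largest $\delta$ with $\beta_\delta(v,u)\geq\delta$, or $0$ if there is none. Since $\beta_\delta$ increases with $\delta$,
\begin{equation}\label{self}
\omega\leq\beta_\omega\leq2\omega\qquad\text{whenever }\omega>0.
\end{equation}
We have $\G_\delta=\G$ for $\delta\geq2^{-M/2}$. If the variables are uniform then $\beta_1\geq\beta-o(1)$, and the last assertion of the lemma follows.

To prove \eqref{tail1}, note that $\Delta_v(s_2)-\Delta_v(s_4)-\ell_v(q)$ is the same for all solutions. By (i), some solution has every $\Delta_v(s_i)\leq W_v(\eta)$, so this constant has modulus at most $2W_v(\eta)$. If $|\ell_v(q)|\geq u+2W_v(\eta)$, then either $\Delta_v(s_1),\Delta_v(s_2)\geq u$ or $\Delta_v(s_3),\Delta_v(s_4)\geq u$. By (i) again,
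\begin{equation}\label{square}
\Pp\big(\G_\delta,\ |\ell_v(q)|\geq u+2W_v(\eta)\big)\ll\beta_\delta(v,u)^2.
\end{equation}
Suppose that a surviving $q$, of index $j$ and scale $\delta$, has $|\ell_v(q)|\geq3u+6W_v(\eta)$. By (a), the left side of \eqref{square} is at least $j^{-2}2^{-2j}$. If $q$ is ordinary, (d) improves this to $j^{-2}2^{-1.8j}$. In both cases $\beta_\delta\geq\delta$ for large $n$, and so $\delta\leq\omega$. The event in \eqref{tail1} is therefore empty if $\omega=0$, and lies in $\G_\omega$ otherwise. Now \eqref{self} and \eqref{square} give \eqref{tail1}.

For \eqref{tail2} we use random walks. Fix a class of index $j$ and a variable, say $a_1$. For each value of $(b_1,b_3)$, form a bipartite graph on the values of $a_1$ and $a_3$. Its edge weight $w(a_1a_3)$ is the probability of the survivors in the class with these four values. Each edge is labelled by its multiplier, and edges at a common vertex have distinct labels. Let $w(x)$ be the total weight at a vertex $x$, and give a walk $x_0\dots x_k$ the weight
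$$\prod_{i=1}^kw(x_{i-1}x_i)\Big/\prod_{i=1}^{k-1}w(x_i).$$
Total weights are always summed over $(b_1,b_3)$, so each label along a walk is distributed like the multiplier of a survivor in the class.

We consider walks of length four which start on the side of $a_1$. Given $b_1,b_3$ and $x_2$, their ends $x_0,x_4$ are independent and identically distributed. We make the same construction for each of the eight variables. In each case we freeze the other variable of its pair, and one variable of the pair whose subscript differs by $2$.

\begin{claim}\label{closed}
The closed walks of length four, in all classes of scale at most $\delta$, have total weight $O(\delta^{1.04})$.
\end{claim}

\begin{proof}
Within a class, write $\lesssim$ for an inequality up to a factor $j^{O(1)}$. By (b) and (ii), every non-zero vertex weight lies between $j^{-3}n^{-3}$ and $O(jn^{-3})$, and every edge has weight at most $j2^{-j}n^{-3}$. So each step of a walk contributes a factor $\lesssim2^{-j}$. The last step of a closed walk is forced, so the closed walks have weight $\lesssim2^{-j}$.

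Suppose that the class is sparse. The labels of a closed walk satisfy $q_1q_3=q_2q_4$, and hence $\ell_v(q_1)+\ell_v(q_3)=\ell_v(q_2)+\ell_v(q_4)$ for all $v$. So if $q$ is the earliest label, one of the other three edges carries a partner $q'$ of $q$. Rotating or reflecting the walk changes its weight by a factor $j^{O(1)}$. We may thus assume that $q$ is on the first edge, and $q'$ on the second or third.

For given $q,q'$, the first and last edges are determined by the middle two. Also $q'$ has surviving probability at most $M4^{-j}$, by (ii). These walks therefore have weight $\lesssim2^{-4j}$. By \eqref{popular} there are $O(2^{2.2j})$ pairs $(q,q')$, so the closed walks have weight $\lesssim2^{-1.8j}$.

In a class of scale $\sigma$, of either kind, we have obtained the bound $\lesssim\sigma^{1.05}$. Summing over the classes proves the claim.
\end{proof}

Let $s,\tilde s$ be the differences at the two ends of a walk of length four, so that $|s-\tilde s|_v=|x_0-x_4|_v$. Then $\big|\log|\tilde s/s|_v\big|\leq\sum_{k=1}^4|\ell_v(q_k)|$. Sum \eqref{PF} over the non-closed walks, for all classes and variables. By \eqref{tail1},
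\begin{equation}\label{budget}
\sum_{\text{non-closed walks}}\text{weight}\cdot\int\log^+\left|\frac s{x_0-x_4}\right|_vdv\ll T+\iint\omega^2.
\end{equation}

Fix $(v,u)$ with $0<\delta:=\omega(v,u)\leq\eta$. Let $i$ attain the maximum in the definition of $\beta_\delta(v,u)$, and put $r=m_{i,v}e^{-u}$. We claim that the walks of $a_i$ and $b_i$ with
\begin{equation}\label{near}
0<|x_0-x_4|_v\leq r<|s|_v
\end{equation}
have weight $\gg\delta^{1.02}$.

Divide the values of $a_i$ on $\G_\delta$ into cells of diameter at most $r$, using closed balls if $v$ is finite and a square grid otherwise. Do the same for $b_i$. For a cell $C$ of either variable, put $\mu(C)=|C|/n$. If some cell has $\mu(C)\geq\sqrt\delta$, keep only that cell. Otherwise keep all the cells. In either case $\sum\mu(C)^2\gg\delta$ over the kept cells. In the second case this follows from \eqref{self}, because each cell is within distance $r$ of $O(1)$ cells.

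A kept cell $C$ takes part in $O(\sqrt\delta\,\mu(C)n^2)$ of the pairs counted by $\beta_\delta$. In the first case this follows from \eqref{self}, and in the second from the sizes of the neighbouring cells. On the other hand, by (c) and (e), the solutions in $\G_\delta$ whose variable lies in $C$ have probability $\gg\mu(C)/\log^2(1/\delta)$. By (i), and since $\eta$ is small, this remains true if we also require $|s_i|_v>r$.

Now apply the Cauchy--Schwarz inequality over the classes, the frozen variables and $x_2$. The walks from $\G_\delta$ with both ends in one kept cell and with $|s|_v>r$ have weight $\gg\delta/\log^4(1/\delta)$. Removing the closed walks by Claim \ref{closed} leaves weight $\gg\delta^{1.02}$, as claimed.

For a given non-closed walk and a given $v$, the values of $u$ satisfying \eqref{near} have measure at most $\log^+|s/(x_0-x_4)|_v$. Also, the region $\omega>\eta$ has measure at most $T$. So \eqref{budget} gives
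$$\iint_{\omega\leq\eta}\omega^{1.02}\ll T+\eta^{0.98}\iint_{\omega\leq\eta}\omega^{1.02},$$
with an implied constant independent of $\eta$. The integrals are finite, and \eqref{tail2} follows when $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rigid}]
Join two points $z,qz$ of $(B\setminus\{0\})^2$ if $|6X\cap q^{-1}(6X)|<\theta n$, and obtain $Z$ by deleting the vertices of a maximal matching. If the lemma fails, then along a subsequence we have $\theta\to0$ and matchings with $\gg n^2$ edges. Keep $\gg n^2$ edges $((s_1,s_2),(s_3,s_4))$ for which each $s_i$ lies in a single translate $\xi_i+X$. Move the configuration, including the generators of $X$, into a number field.

Put $A_i=\xi_i+2X$ and $B_i=X$. There are $\asymp n^6$ solutions whose differences form one of our edges. Repeatedly discard any value of a variable which occurs in fewer than $cn^5$ of them. For a small constant $c$ at least half of the solutions remain, and we let $\Pp$ be uniform on these. The edges form a matching, and $\theta(q)\ll|6X\cap q^{-1}(6X)|/n=o(1)$. So Lemma \ref{tail} applies if $M$ grows slowly enough.

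We next estimate $\beta$. Let $v$ lie above a prime $p$. Either $|s_i|_v$ is constant on $A_i\times B_i$, or $m_{i,v}=|x_k|_v$ for some generator $x_k$. Varying the $k$th coordinate of $b_i$ shows that
$$\beta(v,u)\leq\min\{1/p,e^{-u}\}+o(1).$$
If $v$ is archimedean, either $\Delta_v(s_i)\leq\log3$ throughout, or $m_{i,v}\ll N_k|x_k|_v$ for some $k$. In the same way, $\beta(v,u)\ll e^{-u}+o(1)$. These bounds are uniform in $v$ and $u$, and so $T\ll1$.

By \eqref{tail1}, \eqref{tail2} and Markov's inequality, there is a constant $C$ such that $\gg n^2$ edges have both of the following properties:
\begin{itemize}
\item $\int|\ell_v(q)|\,dv\leq C$;
\item $\Delta_v(s_3)\leq C$ on a set of archimedean places of weight at least $1/2$.
\end{itemize}
Some value of $s_1$ occurs in $\gg n$ of these edges. Each multiplier accounts for only $o(n)$ of them, so the number of corresponding values of $s_3$ tends to infinity. By the pigeonhole principle, two distinct values $s,\tilde s$ have $k$th coordinates differing by $o(N_k)$ for every $k$. Then $|s-\tilde s|_v=o(m_{3,v})$ uniformly over archimedean $v$, so the left side of \eqref{PF} tends to infinity. Its right side is at most $\log2+2C$, which is a contradiction.
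\end{proof}

Lemma \ref{cover} will follow from an energy estimate.

\begin{lemma}\label{energy}
If $A,B\subset\C$ have size $\asymp n$ and $\left|\frac{A-B}{A-B}\right|\ll n^2$, then the equation $a-b=a'-b'$ has $\gg n^3$ solutions with $a,a'\in A$ and $b,b'\in B$.
\end{lemma}

\begin{proof}
Suppose that along a subsequence there are $o(n^3)$ solutions. Passing to subsets, we may assume that $A$ and $B$ are disjoint, and we move them into a number field. Choose $a,c\in A$ and $b,d\in B$ independently and uniformly, and put
$$s=a-b,\qquad t=c-d,\qquad\lambda=s/t.$$
Fix a small $\eta>0$. Let $r_v^-$ be the least $r$ with $\Pp(|s|_v\leq r)\geq\eta$, and let $r_v^+$ be the greatest $r$ with $\Pp(|s|_v\geq r)\geq\eta$. Let $m_v=\max|s|_v$. Put $e_v=1$ for archimedean $v$, and $e_v=0$ otherwise.

\begin{claim}\label{outliers}
After deleting at most half of each of $A$ and $B$, we may assume that $m_v\leq3^{e_v}(r_v^+)^2/r_v^-$ for all $v$.
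\end{claim}

\begin{proof}
Repeatedly delete an element of either set if, for some $v$, it is at distance greater than $(r_v^+)^2/r_v^-$ from at least $9/10$ of the other set. The numbers $r_v^+$ and $r_v^-$ are recomputed after each deletion. When $x$ is deleted, put $U_x=\{\lambda:|\lambda|_v>r_v^+/r_v^-\}$. Only $O(\eta n^4)$ quadruples from the sets current at that time have their ratio in $U_x$.

Suppose that one set, say $B$, is the first to lose half of its elements, and stop at that moment. There are $\gg n^4$ quadruples in which $b$ has been deleted, $a,c,d$ remain, and $\lambda\in U_b$. By \eqref{ST}, this is still true if we require the line through $(c,a)$ and $(d,b)$ to contain $O(1)$ points of the original set $(A\cup B)^2$. By the Cauchy--Schwarz inequality, $\gg n^6$ pairs of these quadruples have the same ratio.

Order each pair so that the first quadruple has its element $b$ deleted no later than that of the second. There are $O(n^2)$ choices of $(b,d)$ in the first quadruple, then $O(\eta n^4)$ choices of the second quadruple, and then $O(1)$ choices of $(a,c)$. None of the implied constants depends on $\eta$, so for small $\eta$ we have a contradiction.

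The process therefore ends earlier. At that point, every element is within distance $(r_v^+)^2/r_v^-$ of a tenth of the other set. Since $\eta<1/100$, any tenth of $A$ and any tenth of $B$ contain a pair at distance at most $r_v^+$. The triangle inequality completes the proof.
\end{proof}

The claim remains true if $\eta$ is decreased. Apply Lemma \ref{tail} with $A_i=A$ and $B_i=B$, taking two copies of $(a,b,c,d)$ which are conditionally independent given $\lambda$. Condition (i) is clear, and $\theta(q)=o(1)$ uniformly by the Cauchy--Schwarz inequality. For (ii), let $M$ grow slowly. Discard the ratios with fewer than $n^2M^{-1/3}$ representations, and the quadruples whose line contains more than $M^{1/3}$ points. By the hypothesis and \eqref{ST}, this costs probability $o(1)$.

In this setting $\ell_v(q)=\log|q|_v$ and $W_v(\eta)=\log(m_v/r_v^-)$. So Claim \ref{outliers} gives
\begin{equation}\label{Tbound}
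T\ll\int\big(\log(r_v^+/r_v^-)+e_v\big)\,dv.
\end{equation}
Fix $0<\delta<\eta$. Since $\omega\geq\beta/2-o(1)$, it follows from \eqref{tail2} that $\int W_v(\delta)\,dv\ll_\delta T$.

Define $k_r(x)=1_{|x|_v<r}$ if $v$ is finite, and $k_r(x)=r^2/(r^2+|x|_v^2)$ otherwise. In both cases
$$\int_0^\infty\big(k_r(x)-k_r(y)\big)\frac{dr}r=\log|y/x|_v.$$
Put $r_0=r_0(v)=\delta^{e_v}m_ve^{-W_v(\delta)}$. Then $r_0\leq r_v^-$ and $\E k_{r_0}(s)\leq2\delta$.

Resample the quadruple conditionally on $(\lambda,b)$, obtaining $\tilde a$ and $\tilde s=\tilde a-b$. We have $\tilde a\neq a$ with probability $1-o(1)$. Indeed, outside an event of probability $o(1)$, the value of $(\lambda,b)$ has probability at least $M^{-1}n^{-3}$. Likewise, by our assumption on the energy, the value of $t$ has probability at most $M^{-2}n^{-1}$ if $M$ grows slowly. The conditional probability of the value of $a$ is then $O(1/M)$.

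Take a third quadruple, conditionally independent of these two given $\lambda$. It forms a solution of law $\Pp$ with each of them, and the multipliers $q,\tilde q$ satisfy $\tilde s/s=\tilde q/q$. With probability $1-o(1)$, both solutions lie in $\G$ and $\tilde a\neq a$. On this event the product formula gives
\begin{align*}
\int\!\!\int_{r_0}^\infty\big(k_r(a-\tilde a)-k_r(s)\big)\frac{dr}r\,dv
&=\int\!\!\int_0^{r_0}\big(k_r(s)-k_r(a-\tilde a)\big)\frac{dr}r\,dv\\
&\leq\int k_{r_0}(s)\log^+|1-\tilde q/q|_v\,dv.
\end{align*}
The inequality holds because $\int_0^{r_0}k_r(x)\,dr/r$ has derivative $-k_{r_0}(x)$ with respect to $\log|x|_v$, and $k_{r_0}(x)$ decreases with $|x|_v$. By \eqref{tail1} and \eqref{tail2}, the expectation of the last integral on our event is
$$\ll\delta T+\iint\min\{\delta,\omega^2\}\ll\delta^{0.49}T.$$
The double integral on the left is always $O_\delta(T)$, so the complementary event contributes $o(T)$.

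Repeat this with $\tilde b$, obtained by resampling conditionally on $(\lambda,a)$, and put
$$D_{v,r}:=\E k_r(a-\tilde a)+\E k_r(b-\tilde b)-2\E k_r(a-b).$$
For large $n$, with an implied constant independent of $\delta$, we have shown that
\begin{equation}\label{upper}
\int\!\!\int_{r_0}^\infty D_{v,r}\,\frac{dr}r\,dv\ll\delta^{0.49}T.
\end{equation}

We now bound $D_{v,r}$ from below. The kernel $k_r(x-y)$ is positive semidefinite. For finite $v$ it is the indicator of an equivalence relation, and for archimedean $v$ we have
\begin{equation}\label{gauss}
k_r(x)=\int_0^\infty e^{-\sigma|x|_v^2}\,r^2e^{-\sigma r^2}\,d\sigma.
\end{equation}
So $k_r(x-y)=\langle\phi(x),\phi(y)\rangle$ for some unit vectors $\phi(x)$. Let $\phi_A=\E(\phi(a)\mid\lambda,b)$ and $\phi_B=\E(\phi(b)\mid\lambda,a)$, with means $\bar\phi_A$ and $\bar\phi_B$. Then
\begin{equation}\label{variance}
D_{v,r}=\E\|\phi_A-\bar\phi_A\|^2+\E\|\phi_B-\bar\phi_B\|^2+\|\bar\phi_A-\bar\phi_B\|^2\geq0.
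\end{equation}
The indicator $\chi$ of the event $|s|_v\leq|t|_v$ is a function of $\lambda$. Therefore
$$\operatorname{Cov}(k_r(s),\chi)=\E\,\chi\langle\phi_A-\bar\phi_A,\phi(b)\rangle+\E\,\chi\langle\bar\phi_A,\phi_B-\bar\phi_B\rangle\leq2\sqrt{D_{v,r}}.$$
If $s'$ is an independent copy of $s$, then twice this covariance equals
$$\E\big(k_r(s)-k_r(s')\big)\big(1_{|s|_v\leq|t|_v}-1_{|s'|_v\leq|t|_v}\big),$$
and the integrand is non-negative.

Suppose that $r_v^+>2^{e_v}r_v^-$ and $r_v^-<r<r_v^+$. The event that $|s|_v\leq|t|_v\leq r_v^-$ and $|s'|_v\geq r_v^+$ has probability at least $\eta^3/2$, and on it the integrand is at least $1/4$. Hence $D_{v,r}\gg_\eta1$.

Suppose instead that $v$ is archimedean and $r_v^+\leq2r_v^-$. Rescale so that $r_v^-=1$. Half of $A$ lies in a disc of radius $2$. So for independent $a,a'\in A$ and $\sigma\geq1$,
$$\E e^{-\sigma|a-a'|_v^2}\gg1/\sigma,\qquad\text{whereas}\qquad\E e^{-\sigma|a-b|_v^2}\leq\eta+e^{-\sigma}.$$
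Expand $\|\bar\phi_A-\bar\phi_B\|^2$ using \eqref{gauss}. Every $\sigma$ makes a non-negative contribution. If $\sigma_0$ is a large absolute constant and $\eta$ is small, the range $\sigma_0\leq\sigma\leq2\sigma_0$ contributes $\gg1$ for $1\leq r\leq2$. By \eqref{variance}, $D_{v,r}\gg1$ for these $r$.

It follows that, at every place,
$$\int_{r_0}^\infty D_{v,r}\,\frac{dr}r\gg_\eta\log(r_v^+/r_v^-)+e_v.$$
By \eqref{Tbound}, the left side of \eqref{upper} is $\gg_\eta T$. This is a contradiction when $\delta$ is small enough.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cover}]
By Lemma \ref{energy}, $A$ has additive energy $\gg n^3$. The Balog--Szemer\'edi--Gowers theorem gives $A_0\subset A$ with $|A_0|\gg n$ and $|A_0+A_0|\ll n$. By Freiman's theorem, $A_0$ lies in a generalised arithmetic progression of bounded rank and volume $O(n)$. See \cite{TV} for both theorems.

If $A_1\subset A$ has at least $\epsilon n$ elements, apply Lemma \ref{energy} to $A_1$ and $\mp A_0$. It shows that some translate of $A_0$ contains $\gg n$ elements of $A_1$. The bound is uniform in $A_1$, since we may take the worst choice for each $n$. Hence $O(1)$ translates of $A_0$ cover all but $\epsilon n$ elements of $A$.

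Among all ways of covering all but $\epsilon n$ elements of $A$, along a subsequence, by $O(1)$ translates of a symmetric progression $X$ of volume $O(n)$, choose one of least rank. Every side length tends to infinity, because a bounded side could be absorbed into the translates. An improper progression of bounded rank in a torsion-free group lies in a progression of smaller rank whose volume is larger by at most a constant factor \cite[Theorem 3.40]{TV}. So $tX$ is eventually proper for each fixed $t$, and $X$ is a long progression. If $A$ is real, the progressions can all be chosen in $\R$.
\end{proof}

\end{document}
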